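\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[subsubsection]{Example}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cO}{{\cal O}}
\newcommand{\Rep}{{\cal R}{\it ep}}
\newcommand{\Vect}{{\cal V}{\it ect}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}

\begin{document}
\title{Simple commutative algebras in minimal extensions of finite symmetric categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the simple commutative algebras, and their local modules, in every non-degenerate braided finite tensor category that has a Lagrangian symmetric subcategory. The category need not be semi-simple, the algebras need not be separable, and the characteristic is arbitrary. We list the isomorphism classes explicitly for twisted doubles of finite group schemes and for the centres of all finite symmetric tensor categories in characteristic zero.
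\end{abstract}
\tableofcontents

\section{Introduction}

Extensions of a chiral algebra, and state spaces of full conformal field theories, are commutative algebras in braided categories of representations. For rational theories the categories are semi-simple and the algebras are separable. Logarithmic theories require one to give up both properties. The right replacement for an indecomposable separable algebra is a {\em simple} algebra. Simple algebras are exact \cite{csz}, and local modules over a simple commutative algebra in a non-degenerate category again form a non-degenerate category \cite{sy1}. In a fusion category of characteristic zero the two classes of algebras coincide.

Davydov \cite{da} classified indecomposable commutative separable algebras in the representation category $\cZ(G)$ of the double of a finite group. They are given by a subgroup $H\subset G$, a normal subgroup $F\lhd H$ and two cochains $\gamma,\varepsilon$. Davydov and Simmons \cite{ds} added a twist $\omega\in Z^3(G,k^*)$ and computed the local modules. Laugwitz and Walton \cite{lw}, and Hannah, Laugwitz and Ros Camacho \cite{hlr}, passed to arbitrary characteristic. Isomorphisms and embeddings between these algebras were determined in \cite{gsw,lz}. All of this work concerns finite groups and separable algebras. Beyond that setting, the classifications closest to ours concern Lagrangian algebras, that is, algebras with trivial category of local modules. In a centre these correspond to exact module categories \cite{sy3}, which are known for finite supergroups \cite{eo} and finite group schemes \cite{ge1}. For symplectic fermions see \cite{dr}.

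We treat all simple commutative algebras $A$ in any non-degenerate category $\cB$ containing a symmetric subcategory $\cE$ equal to its own centraliser. Such a $\cB$ is called a {\em minimal extension} of $\cE$. Twisted doubles of finite groups are the case $\cE=\Rep(G)$. We prove that the local $A$-modules form a minimal extension of a smaller symmetric category, and we reconstruct $A$ from this extension (theorem \ref{main}).

In two cases we obtain a complete list of isomorphism classes. The first is the twisted double of a finite group scheme $G$ (theorem \ref{scheme}). By \cite{ge2} this covers all minimal extensions of finite Tannakian categories. The algebras correspond to conjugacy classes of subgroup schemes $F\lhd H\subset G$, together with a cohomology class of solutions $(\ov\omega,\mu)$ of
$$\omega|_H=\partial\mu\cdot\pi^*\ov\omega,\qquad \pi:H\to H/F.$$
The local modules are the representations of the $\ov\omega$-twisted double of $H/F$. This contains the classifications of \cite{da,ds,hlr}. The second case is the centre of an arbitrary finite symmetric tensor category in characteristic zero (theorem \ref{super}). Such a category comes from a finite supergroup $\Gamma\ltimes W$. The algebras are given by a signed version of Davydov's quadruples together with an isotropic subspace of $W\oplus W^*$. In both cases there are continuous families.

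The strategy of dealing first with the part of $A$ lying in $\cE$ is Davydov's. His two steps use minimal idempotents and the separability form, and neither is available here. We replace them by dimension counts in monoidal centres, in the manner of \cite{dmno}, and by the main theorem of \cite{csz}.

Section \ref{gen} collects the facts on tensor categories that we need. Minimal extensions are studied in section \ref{min}, group schemes in section \ref{sch} and supergroups in section \ref{sup}.

\section{Commutative algebras in finite tensor categories}\label{gen}

The field $k$ is algebraically closed, of any characteristic. All tensor categories are finite, and tensor functors are exact and $k$-linear \cite{egno}. Tensor subcategories are full and closed under subquotients. The {\em image} of a tensor functor consists of the subquotients of its values. The functor is {\em surjective} if its image is the whole target, and is an {\em embedding} if it is an equivalence onto its image.

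We write $d$ for the Frobenius--Perron dimension of an object or a category. For a tensor subcategory $\cD$, the largest subobject of $X$ lying in $\cD$ is $X\cap\cD$. In a braided category $\cB$ the centraliser of $\cD$ is $\cD'$, and $\ov\cB$ denotes $\cB$ with the reverse braiding. The category $\cB$ is {\em non-degenerate} if $\cB'=\Vect$.

An algebra is {\em simple} if it is non-zero and has no proper non-zero two-sided ideals. Right modules over an algebra $A\in\cC$ form the category $\cC_A$. It is monoidal if $A$ is a commutative algebra in the centre $\cZ(\cC)$, and in that case one-sided ideals of $A$ in $\cC$ are two-sided. A module over a commutative algebra $A\in\cB$ is {\em local} if its action map is unchanged by the double braiding. Local modules form a braided category $\cB_A^{loc}$. We call a simple $A$ {\em Lagrangian} (trivialising, in \cite{da}) if $\cB_A^{loc}=\Vect$.

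\subsection{Tensor functors, centres and local modules}

We use the following known results.

\begin{itemize}
\item[(F1)] \cite[sections 6.1--6.3]{egno}. Let $\Phi:\cC\to\cD$ be a tensor functor with right adjoint $R$. Then $R(Y\ot\Phi X)\simeq R(Y)\ot X$. The image of $\Phi$ has dimension $d(\cC)/d(R(1))$, and $\Phi$ is an embedding iff $R(1)=1$. If $\Phi$ is surjective, $R$ is exact and faithful. A proper tensor subcategory has strictly smaller dimension.

\item[(F2)] \cite[proposition 6.1]{bn}, cf.\ \cite[lemma 3.5]{dmno}. If $\Phi$ is surjective, then $R(1)$ is a commutative algebra in $\cZ(\cC)$, and $R$ gives a tensor equivalence $\cD\simeq\cC_{R(1)}$ identifying $\Phi$ with the free module functor. In particular $R(1)$ is simple in $\cC$. If moreover $\cC$ is braided and $\Phi$ is {\em central}, i.e.\ is lifted to a braided functor $\cC\to\cZ(\cD)$, then $R(1)$ is commutative in $\cC$ and the equivalence respects the central structures.

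\item[(F3)] \cite{sh}. Centres are non-degenerate. In a non-degenerate $\cB$ one has $d(\cD)d(\cD')=d(\cB)$ and $\cD''=\cD$. For a tensor subcategory $\cD\subset\cC$, let $\cZ_\cD(\cC)$ be the category of objects of $\cC$ equipped with a half-braiding against objects of $\cD$. It is a tensor category of dimension $d(\cC)d(\cD)$, and the forgetful functor $\cZ(\cC)\to\cZ_\cD(\cC)$ is surjective.

\item[(F4)] \cite[theorem 7.1]{csz}. An algebra is exact iff it has no non-zero nilpotent ideals iff it is a finite product of simple algebras. Hence bimodules over a simple algebra form a tensor category.

\item[(F5)] \cite[corollary 4.5]{sc}. For a commutative algebra $A\in\cZ(\cC)$ there is a braided equivalence $\cZ(\cC)_A^{loc}\simeq\cZ(\cC_A)$.

\item[(F6)] \cite[section 5]{sy1}, together with (F4). Let $A$ be a simple commutative algebra in a non-degenerate $\cB$. Then $\cN=\cB_A^{loc}$ is a non-degenerate tensor subcategory of $\cB_A$. The free module functor and the inclusion of $\cN$ lift to a braided equivalence $\cB\boxtimes\ov\cN\simeq\cZ(\cB_A)$. One has $d(\cB_A)=d(\cB)/d(A)$ and $d(\cN)=d(\cB)/d(A)^2$.

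\item[(F7)] \cite[section 2.3]{da}. For a commutative algebra $S\in\cB$, commutative algebras in $\cB_S^{loc}$ are the same as commutative algebras $A\in\cB$ with a homomorphism $S\to A$, and $(\cB_S^{loc})_A^{loc}\simeq\cB_A^{loc}$. In particular $A$ has the same ideals in both categories.
\end{itemize}

\subsection{Simple commutative algebras}

\begin{lem}\label{rigid}
Let $A$ be a commutative algebra in $\cZ(\cC)$ which is simple in $\cC$. Then $\cC_A$ is a tensor category and the free module functor $\cC\to\cC_A$ is surjective.
\end{lem}
\begin{proof}
The half-braiding makes $\cC_A$ a full monoidal subcategory, closed under subquotients, of the category of $A$-bimodules. The latter is a tensor category by (F4). Every module is a quotient of a free one, so $\cC_A$ is the image of the tensor functor $X\mapsto X\ot A$.
\end{proof}

\begin{lem}\label{sub}
Let $A$ be a simple commutative algebra in a braided tensor category $\cB$, and let $\cD\subset\cB$ be a tensor subcategory. Then $A\cap\cD$ is a simple subalgebra of $A$. If $A\cap\cD=1$, the free module functor $\cD\to\cB_A$ is an embedding.
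\end{lem}
\begin{proof}
The object $S=A\cap\cD$ is a subalgebra because the image of $S\ot S\to A$ lies in $\cD$. If $J\subset S$ is a nilpotent ideal, then $JA$ is an ideal of $A$ with $(JA)^n=J^nA$, so $J=0$. By (F4), $S$ is a product of simple algebras. There is only one factor, since $\Hom(1,A)={\rm End}_A(A)=k$.

The right adjoint of $\cD\to\cB_A$ is $M\mapsto M\cap\cD$. So the last claim follows from (F1).
\end{proof}

A tensor functor need not preserve simplicity. For example, the algebra of functions on a non-reduced finite group scheme is simple in the category of representations but not in $\Vect$. We will need the following sufficient condition.

\begin{lem}\label{forget}
In the setting of lemma \ref{sub} suppose that $A\cap\cD=1$. Let $\Phi:\cB\to\cC$ be a surjective tensor functor whose right adjoint $R$ satisfies $R(1)\in\cD$. Then $\Phi(A)$ has no proper non-zero right ideals in $\cC$.
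\end{lem}
\begin{proof}
Let $J\subset\Phi(A)$ be a right ideal. The subobject $R(J)\subset R\Phi(A)=R(1)\ot A$ is stable under left multiplication by $R(1)$ and right multiplication by $A$. As $\cD\to\cB_A$ is an embedding, $R(J)=V\ot A$ for some $V\subset R(1)$. Then $V$ is a left ideal, so it is $0$ or $R(1)$ by (F2). Since $R$ is exact and faithful, $J$ is $0$ or $\Phi(A)$.
\end{proof}

\subsection{Algebras associated with tensor subcategories}

Let $\cD\subset\cC$ be a tensor subcategory. The functor $\cZ(\cC)\to\cZ_\cD(\cC)$ is central and surjective. By (F1)--(F3) it defines a simple commutative algebra $L_\cD\in\cZ(\cC)$ with
$$\cZ(\cC)_{L_\cD}\simeq\cZ_\cD(\cC),\qquad d(L_\cD)=d(\cC)/d(\cD).$$
We call $L=L_{\Vect}$ the {\em canonical algebra} of $\cZ(\cC)$. The inclusions $\Hom_{\cZ_\cD(\cC)}(Z,1)\subset\Hom_\cC(Z,1)$ make $L_\cD$ a subalgebra of $L$. For fusion categories the next lemma comes from \cite{dmno}; for the finite setting compare \cite{sh,sy2}. We include a proof of the version we use.

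\begin{lem}\label{can}
{\rm (i)} The equivalence above identifies $\cZ(\cC)_{L_\cD}^{loc}$ with the braided category $\cZ(\cD)\subset\cZ_\cD(\cC)$.

{\rm (ii)} For a tensor subcategory $\cX\subset\cZ(\cC)$, the forgetful functor $\cX\to\cC$ is surjective iff $L\cap\cX'=1$.
\end{lem}
\begin{proof}
(i) Let $Y\in\cZ(\cD)$. The maps $\tau_Y^{-1}:Y\ot X\to X\ot Y$, for $(X,\tau)\in\cZ_\cD(\cC)$, form a half-braiding of $Y$. This embeds $\ov{\cZ(\cD)}$ into the centraliser of $\cZ(\cC)$ in the centre of $\cZ_\cD(\cC)$. By (F6) the centraliser is the reverse of the category of local modules, and its dimension is $d(\cC)^2/d(L_\cD)^2=d(\cD)^2$. So the embedding is an equivalence.

(ii) Let $\cD$ be the image of $\cX$. It suffices to show that $L_\cD=L\cap\cX'$. Take a subobject $f:Z\to L$ and let $f^\flat:Z\to1$ be the adjoint morphism in $\cC$. Then $Z\subset L_\cD$ iff
$$(1\ot f^\flat)c_{Z,X}=f^\flat\ot1\qquad\mbox{for all }X\in\cX,$$
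because this condition passes to subquotients. By naturality of the half-braiding of $X$, the left side equals $(f^\flat\ot1)c_{X,Z}c_{Z,X}$. Under the isomorphism $\Hom_\cC(Z\ot X,X)\simeq\Hom_{\cZ(\cC)}(Z\ot X,L\ot X)$ the condition becomes $(f\ot1)c_{X,Z}c_{Z,X}=f\ot1$. Since $f\ot1$ is a monomorphism, it says that $Z\in\cX'$.
\end{proof}

\section{Commutative algebras in minimal extensions}\label{min}

Let $\cE$ be a symmetric tensor category. A {\em minimal extension} of $\cE$ is a non-degenerate $\cB$ with a braided embedding $\cE\subset\cB$ such that $\cE'=\cE$. By (F3) the last condition is equivalent to $d(\cB)=d(\cE)^2$. An {\em equivalence} of minimal extensions is a braided equivalence commuting with the embeddings up to a tensor isomorphism. We call a simple commutative algebra $A\in\cB$ {\em transversal} if $A\cap\cE=1$.

\subsection{Algebras in the symmetric subcategory and their local modules}

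\begin{prop}\label{red}
Let $\cB$ be a minimal extension of $\cE$ and let $S\in\cE$ be a simple commutative algebra. Then $\cB_S^{loc}$ is a minimal extension of $\cE_S$. Transversal algebras in $\cB_S^{loc}$ are the same as simple commutative algebras $A\in\cB$ with an isomorphism $S\simeq A\cap\cE$.
\end{prop}
\begin{proof}
All $S$-modules in $\cE$ are local, and they form a symmetric tensor subcategory of $\cB_S^{loc}$. Its dimension is $d(\cE)/d(S)$, whose square is $d(\cB_S^{loc})$. For an algebra $A\supset S$ the subobject $A\cap\cE$ is an $S$-submodule, hence equals $A\cap\cE_S$. Now apply (F7).
\end{proof}

\subsection{Transversal algebras and their local modules}

For a symmetric tensor category $\cF$, the tensor product $\cF\boxtimes\cF\to\cF$ is a surjective braided functor. It defines a simple commutative algebra $T_\cF\in\cF\boxtimes\cF$ of dimension $d(\cF)$. This algebra meets each factor in $1$, since the functor is an equivalence on each factor.

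Let $\cF\subset\cE$ be a tensor subcategory and $\cN$ a minimal extension of $\cF$. Then $T_\cF$ is an algebra in $\cE\boxtimes\ov\cN$. As in the definition of the product of minimal extensions \cite{lkw}, we form
$$\cC(\cN)=(\cE\boxtimes\ov\cN)_{T_\cF}.$$
This is a tensor category of dimension $d(\cE)d(\cF)$, with a central functor from $\cE\boxtimes\ov\cN$.

The {\em kernel} of a transversal algebra $A$ is the tensor subcategory of objects of $\cE$ that centralise $A$. The following proposition is the main step.

\begin{prop}\label{key}
Let $A$ be a transversal algebra with kernel $\cF$ in a minimal extension $\cB$ of $\cE$. Then the free module functor makes $\cN=\cB_A^{loc}$ a minimal extension of $\cF$. There is a tensor equivalence $\cB_A\simeq\cC(\cN)$ compatible with the central functors from $\cE\boxtimes\ov\cN$.
\end{prop}
\begin{proof}
Put $\cC=\cB_A$. By lemma \ref{sub} we may regard $\cE$, as well as $\cN$, as a tensor subcategory of $\cC$. If $V$ centralises $A$, then $V\ot A$ is local. The converse follows by composing the locality condition with $V\ot1\ot A\to V\ot A\ot A$. Thus $\cE\cap\cN=\cF$ inside $\cC$.

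Identify $\cZ(\cC)$ with $\cB\boxtimes\ov\cN$. By adjunction the canonical algebra satisfies $L\cap\cB=A$. The centraliser of $\cE\boxtimes\ov\cN$ contains $\cE\subset\cB$ and has dimension $d(\cE)$, so it equals $\cE$. Since $L\cap\cE=A\cap\cE=1$, lemma \ref{can}(ii) shows that the central functor
$$\Phi:\cE\boxtimes\ov\cN\to\cC,\qquad V\boxtimes M\mapsto V\ot M$$
is surjective. Let $T$ be the algebra it defines.

A morphism $V\boxtimes M\to T$ is the same as a pairing $V\ot M\to1$ in $\cC$, or as a morphism from $M$ to the dual of $V$. The image $P$ of the latter lies in both $\cN$ and $\cE$, hence in $\cF$. The pairing factors through $V_1\ot P$, where $V_1$ is the quotient of $V$ dual to $P$. So every morphism $V\boxtimes M\to T$ factors through an object of $\cF\boxtimes\cF$. As $T$ is a quotient of some $V\boxtimes M$, we get $T\in\cF\boxtimes\cF$.

The half-braiding of an object of $\cB$ against a free module is induced by the braiding of $\cB$. Therefore the restriction of $\Phi$ to $\cF\boxtimes\cF$ is the tensor product functor of $\cF$, with its usual tensor structure. It follows that $T\simeq T_\cF$ as algebras. By (F6) and (F1),
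$$d(A)d(\cN)=d(\cC)=d(\cE)d(\cN)/d(\cF).$$
Hence $d(A)=d(\cE)/d(\cF)$ and $d(\cN)=d(\cE)^2/d(A)^2=d(\cF)^2$. This proves the first claim. The second is (F2) applied to $\Phi$.
\end{proof}

Conversely, start with a minimal extension $\cN$ of a tensor subcategory $\cF\subset\cE$. By lemma \ref{sub}, both $\cE$ and $\ov\cN$ embed into $\cC(\cN)$, and hence into its centre, where they centralise each other. Define
$$\cB(\cN)=(\ov\cN)'\subset\cZ(\cC(\cN)),\qquad A(\cN)=L\cap\cB(\cN).$$

\begin{theo}\label{trans}
Fix $\cF\subset\cE$. The assignments $(\cB,A)\mapsto\cB_A^{loc}$ and $\cN\mapsto(\cB(\cN),A(\cN))$ are mutually inverse bijections between
\begin{itemize}
\item equivalence classes of pairs consisting of a minimal extension $\cB$ of $\cE$ and a transversal algebra $A\in\cB$ with kernel $\cF$, and
\item equivalence classes of minimal extensions of $\cF$.
\end{itemize}
\end{theo}
\begin{proof}
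By (F3), $\cB(\cN)'=\ov\cN$. Since $\cN$ is non-degenerate, so is $\cB(\cN)$. It contains $\cE$ and has dimension $d(\cC(\cN))^2/d(\cN)=d(\cE)^2$, so it is a minimal extension of $\cE$.

Because $\cE$ and $\ov\cN$ embed into $\cC(\cN)$, we have $L\cap\cE=1$ and $L\cap\ov\cN=1$. By the second equality and lemma \ref{can}(ii), the central functor $\cB(\cN)\to\cC(\cN)$ is surjective. So $A(\cN)$ is a simple commutative algebra whose category of modules is $\cC(\cN)$. By the first equality it is transversal. By (F6), its category of local modules is the reverse of $\cB(\cN)'$, which is $\cN$.

The two embeddings of $\cF$ into $\cC(\cN)$, through $\cE$ and through $\cN$, are isomorphic as tensor functors, since $(\cF\boxtimes\cF)_{T_\cF}\simeq\cF$. So the kernel of $A(\cN)$ contains $\cF$. By proposition \ref{key} the kernel has dimension $d(\cN)^{1/2}=d(\cF)$, so it equals $\cF$. Thus $\cB(\cN)_{A(\cN)}^{loc}\simeq\cN$ as minimal extensions of $\cF$.

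Finally, let $(\cB,A)$ be given and put $\cN=\cB_A^{loc}$. Proposition \ref{key} gives a braided equivalence $\cZ(\cB_A)\simeq\cZ(\cC(\cN))$ that preserves the canonical algebras and commutes with the functors from $\cE\boxtimes\ov\cN$. It takes $\cB=(\ov\cN)'$ to $\cB(\cN)$ and $A=L\cap\cB$ to $A(\cN)$.
\end{proof}

\subsection{Simple commutative algebras and their local modules}

Fix a minimal extension $\cB$ of $\cE$. Consider quadruples $(S,\cF,\cN,\phi)$, where $S\in\cE$ is a simple commutative algebra, $\cF\subset\cE_S$ is a tensor subcategory, $\cN$ is a minimal extension of $\cF$, and $\phi:\cB(\cN)\to\cB_S^{loc}$ is an equivalence of minimal extensions of $\cE_S$. Here $\cB(\cN)$ is formed with respect to $\cF\subset\cE_S$. By (F7), $\phi(A(\cN))$ is a commutative algebra in $\cB$.

\begin{theo}\label{main}
{\rm (i)} The simple commutative algebras in $\cB$ are, up to isomorphism, exactly the algebras $A=\phi(A(\cN))$.

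{\rm (ii)} For such an algebra $A\cap\cE=S$, $\cB_A^{loc}\simeq\cN$ and $d(A)=d(\cE)/d(\cF)$. It is Lagrangian iff $\cF=\Vect$.

{\rm (iii)} Two quadruples with the same $S$ give algebras related by an autoequivalence of the minimal extension $\cB_S^{loc}$ iff they have the same $\cF$ and equivalent minimal extensions $\cN$.
\end{theo}
\begin{proof}
If $A$ is simple, then so is $S=A\cap\cE$ by lemma \ref{sub}. Proposition \ref{red} reduces all three statements to transversal algebras in $\cB_S^{loc}$. There they follow from theorem \ref{trans}, since an equivalence of minimal extensions preserves kernels. The local modules and the dimension in (ii) are then given by (F7) and (F6).
\end{proof}

\section{Commutative algebras in twisted doubles of finite group schemes}\label{sch}

For Tannakian $\cE$ we now determine the algebras up to isomorphism.

\subsection{Twisted doubles}

Let $G$ be a finite group scheme with function algebra $\cO(G)$ of dimension $|G|$. An {\em $n$-cochain} is a normalised invertible element of $\cO(G^n)$. We write $\partial$ for the usual coboundary and $H^n(G)$ for the cohomology.

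For a 3-cocycle $\omega$, let $\cC(G,\omega)$ be the tensor category of finite dimensional $\cO(G)$-modules whose associator $(X\ot Y)\ot Z\to X\ot(Y\ot Z)$ is multiplication by $\omega$ \cite{ge1}. Its simple objects are the invertible objects $\delta_g$, $g\in G(k)$. Put $\cZ(G,\omega)=\cZ(\cC(G,\omega))$. A half-braiding on a multiple of the unit object is the same as an action of $G$, and this makes $\cZ(G,\omega)$ a minimal extension of $\Rep(G)$ \cite[section 2]{ge2}. For a subgroup scheme $H$ we denote $\omega|_H$ by $\omega$ as well.

\begin{lem}\label{point}
Pairs $(S,x)$, consisting of a simple commutative algebra in $\Rep(G)$ and a $k$-algebra homomorphism $x:S\to k$, correspond to subgroup schemes $H\subset G$. Here $S=\cO(G/H)$ and $x$ is evaluation at the base point.
\end{lem}
\begin{proof}
The functor $M\mapsto M\ot_{S,x}k$ on the tensor category $\Rep(G)_S$ is symmetric monoidal and right exact. By rigidity it is exact. Its composite with the free module functor is the forgetful functor of $\Rep(G)$. By Tannakian duality \cite{de1}, the surjective functor $\Rep(G)\to\Rep(G)_S$ is therefore restriction to a subgroup scheme $H$. Passing to right adjoints identifies $S$ with $\cO(G/H)$ and $x$ with the base point. Finally, $H$ is the stabiliser of $x$.
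\end{proof}

\begin{prop}\label{locH}
There is an equivalence $\cZ(G,\omega)^{loc}_{\cO(G/H)}\simeq\cZ(H,\omega)$ of minimal extensions of $\Rep(H)$.
\end{prop}
\begin{proof}
Take $\cC=\cC(G,\omega)$ and $\cD=\cC(H,\omega)$. On $\Rep(G)$ the functor $\cZ(\cC)\to\cZ_\cD(\cC)$ is restriction to $\Rep(H)\subset\cZ(\cD)$. So $L_\cD\cap\Rep(G)=\cO(G/H)$. This algebra and $L_\cD$ both have dimension $|G|/|H|$, hence they coincide. Apply lemma \ref{can}(i).
\end{proof}

\subsection{Transversal algebras and relative cohomology}

Let $F\lhd H$ be a normal subgroup scheme with quotient map $\pi:H\to Q=H/F$. Consider pairs $(\ov\omega,\mu)$, where $\ov\omega$ is a 3-cocycle on $Q$, $\mu$ is a 2-cochain on $H$, and
\begin{equation}\label{rel}
\omega=\partial\mu\cdot\pi^*\ov\omega.
\end{equation}
Let $\Theta(H,F,\omega)$ be the set of such pairs modulo
\begin{equation}\label{gauge}
(\ov\omega,\mu)\sim(\ov\omega\cdot(\partial\nu)^{-1},\ \mu\cdot\pi^*\nu\cdot\partial c),
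\end{equation}
where $\nu$ is a 2-cochain on $Q$ and $c$ is a 1-cochain on $H$. Directly from the definition, $\Theta(H,F,1)$ is an abelian group and there is an exact sequence
$$H^2(Q)\to H^2(H)\to\Theta(H,F,1)\to H^3(Q)\to H^3(H).$$
For abstract groups compare the sequence of Huebschmann \cite{hu}. The set $\Theta(H,F,\omega)$ is non-empty iff the class of $\omega$ comes from $Q$, and it is then a torsor over $\Theta(H,F,1)$.

Let $\pi_*:\cC(H,\omega)\to\cC(Q,\ov\omega)$ be restriction of modules to $\cO(Q)\subset\cO(H)$. Equation (\ref{rel}) says exactly that multiplication by $\mu$, as a map $\pi_*X\ot\pi_*Y\to\pi_*(X\ot Y)$, is a tensor structure. The resulting tensor functor $\pi_*^\mu$ is surjective, because $\cO(Q)\subset\pi_*\cO(H)$. We call two tensor functors with the same source {\em equivalent} if they become isomorphic after a tensor equivalence of their targets.

\begin{lem}\label{quot}
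Every surjective tensor functor with source $\cC(H,\omega)$ is equivalent to some $\pi_*^\mu$. Two of these are equivalent iff they have the same $F$ and the same class in $\Theta(H,F,\omega)$.
\end{lem}
\begin{proof}
Let $\Phi:\cC(H,\omega)\to\cD$ be surjective. Every simple object of $\cD$ is one of the $\Phi(\delta_h)$, so it is invertible. Thus $\cD$ has integer dimensions, and is the representation category of a finite dimensional quasi-Hopf algebra $M$ \cite[proposition 6.1.14]{egno}.

The composite $\cC(H,\omega)\to\cD\to\Vect$ is exact and sends simple objects to lines. So it is represented by the sum of the indecomposable projectives, each taken once, which is $\cO(H)$. In other words, it is isomorphic to the forgetful functor. Hence $\Phi$ is isomorphic to restriction along an algebra homomorphism $j:M\to\cO(H)$. By surjectivity $\ker j$ annihilates all $M$-modules, so $j$ is injective.

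By naturality, the tensor structure of $\Phi$ is multiplication by an invertible $\mu\in\cO(H\times H)$. After rescaling we may assume that $\mu$ is normalised. The $M$-linearity of the tensor structure reads
$$\Delta(j(m))\,\mu=\mu\,(j\ot j)\Delta(m),\qquad m\in M.$$
Since $\cO(H\times H)$ is commutative, $j$ preserves coproducts. It preserves counits because $\Phi(1)=1$. So $M$ is a sub-bialgebra of the finite dimensional Hopf algebra $\cO(H)$, and therefore equals $\cO(H/F)$ for a normal subgroup scheme $F$. The associator of $M$ is a 3-cocycle $\ov\omega$ on $H/F$, and $\Phi\simeq\pi_*^\mu$.

Now let $\Psi:\cC(Q,\ov\omega)\to\cC(Q_1,\ov\omega_1)$ be a tensor equivalence with $\Psi\pi_*^\mu\simeq(\pi_1)_*^{\mu_1}$. By the argument just given, $\Psi$ is restriction along an isomorphism $j:\cO(Q_1)\to\cO(Q)$, with tensor structure a 2-cochain $\nu$. The isomorphism of functors is multiplication by an invertible $c\in\cO(H)$. Its $\cO(Q_1)$-linearity and the commutativity of $\cO(H)$ give $\pi^*j=\pi_1^*$. So $Q_1=Q$ and $j$ is the identity. The tensor axioms for $\Psi$ and for $c$ become
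$$\ov\omega=\partial\nu\cdot\ov\omega_1,\qquad \mu\cdot\pi^*\nu=\mu_1\cdot\partial c.$$
This is the relation (\ref{gauge}). Conversely, any such $\nu$ and $c$ define an equivalence.
\end{proof}

\begin{prop}\label{trH}
Isomorphism classes of transversal algebras in $\cZ(H,\omega)$ correspond bijectively to pairs $(F,\theta)$ with $F\lhd H$ and $\theta=[\ov\omega,\mu]\in\Theta(H,F,\omega)$. The category of local modules is $\cZ(H/F,\ov\omega)$.
\end{prop}
\begin{proof}
Put $\cC=\cC(H,\omega)$. The canonical algebra of $\cZ(\cC)$ is $\cO(H)\in\Rep(H)$, as in the proof of proposition \ref{locH}. So lemma \ref{forget} shows that a transversal algebra $A$ is simple in $\cC$. By lemma \ref{rigid} it defines a surjective tensor functor $\cC\to\cC_A$, from which (F2) recovers $A$.

Conversely, by (F2) every surjective tensor functor from $\cC$ is equivalent to $\cC\to\cC_A$ for a commutative algebra $A\in\cZ(\cC)$ that is simple in $\cC$. This algebra is also simple in $\cZ(\cC)$. It is transversal because $\Hom_\cC(1,A)=k$.

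Thus isomorphism classes of transversal algebras correspond to equivalence classes of surjective functors. These are listed in lemma \ref{quot}. The local modules are given by (F5).
\end{proof}

\subsection{Isomorphism classes}

Write $A(H,F,\theta)\in\cZ(G,\omega)$ for the algebra given by propositions \ref{locH} and \ref{trH}. For $g\in G(k)$, the tensor autoequivalence $\Ad_g=\delta_g\ot-\ot\delta_g^{-1}$ of $\cC(G,\omega)$ takes $\cC(H,\omega)$ to $\cC(gHg^{-1},\omega)$. It transports surjective functors defined on the first category to ones defined on the second. By lemma \ref{quot} this gives an action of $G(k)$ on triples $(H,F,\theta)$, which conjugates $H$ and $F$.

\begin{theo}\label{scheme}
Let $G$ be a finite group scheme and $\omega$ a 3-cocycle on $G$. The assignment $(H,F,\theta)\mapsto A(H,F,\theta)$ is a bijection from $G(k)$-orbits of triples
$$F\lhd H\subset G,\qquad\theta=[\ov\omega,\mu]\in\Theta(H,F,\omega)$$
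to isomorphism classes of simple commutative algebras in $\cZ(G,\omega)$. The algebra $A=A(H,F,\theta)$ has dimension $|G||F|/|H|$, and
$$\cZ(G,\omega)_A^{loc}\simeq\cZ(H/F,\ov\omega).$$
In particular, it is Lagrangian iff $F=H$.
\end{theo}
\begin{proof}
By lemmas \ref{sub} and \ref{point} and propositions \ref{red}, \ref{locH} and \ref{trH}, triples correspond bijectively to isomorphism classes of pairs $(A,x)$, where $A$ is a simple commutative algebra and $x:A\cap\Rep(G)\to k$ is a homomorphism. For a given $A$ such homomorphisms exist. They form the set $(G/H)(k)$, on which $G(k)$ acts transitively.

The autoequivalence of $\cZ(G,\omega)$ induced by $\Ad_g$ takes the pair with triple $t$ to the pair with triple $g\cdot t$, by transport of structure. The half-braidings against $\delta_g$ give a tensor isomorphism from this autoequivalence to the identity. On $\Rep(G)$ this isomorphism is the action of $g$. So $\Ad_g(A,x)\simeq(A,x\circ g^{-1})$. Hence forgetting $x$ amounts to passing to $G(k)$-orbits.

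The local modules are given by (F7) and proposition \ref{trH}, and the dimension then follows from (F6).
\end{proof}

\begin{exam}
Let $k$ have characteristic $p$, and take $G=\alpha_p\times\alpha_p$ and $\omega=1$. The group $G(k)$ is trivial, and the subgroup schemes $F\simeq\alpha_p$ are parametrised by a projective line. So the algebras $A(G,F,1)$ form an infinite family of pairwise non-isomorphic algebras. None of them is Lagrangian. None is separable, because the underlying $k$-algebra is the group algebra $kF\simeq k[t]/(t^p)$.
\end{exam}

\section{Commutative algebras in doubles of finite supergroups}\label{sup}

In this section $k$ has characteristic zero.

\subsection{Centres of symmetric categories}

By Deligne's theorem \cite{de2}, every finite symmetric tensor category has the form $\Rep(G,u)$, with $G=\Gamma\ltimes W$. Here $\Gamma$ is a finite group, $W$ is a finite dimensional representation of $\Gamma$, and $u\in\Gamma$ is a central element with $u^2=1$ acting on $W$ by $-1$. The objects are supermodules over the Hopf superalgebra $kG=\wedge W\rtimes k\Gamma$, in which $W$ is odd and primitive, on which $u$ acts by parity. If $u=1$, then $W=0$ and theorem \ref{scheme} applies. So we assume $u\ne1$.

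We use the standard Yetter--Drinfeld description of $\cZ(G,u)=\cZ(\Rep(G,u))$. An object is an object $M$ of $\Rep(G,u)$ with a coaction $\rho:M\to kG\ot M$, $a\mapsto a_{-1}\ot a_0$, which is equivariant for the adjoint action on $kG$. The braiding is
$$a\ot b\mapsto(-1)^{|a_0||b|}(a_{-1}\cdot b)\ot a_0.$$
The objects with trivial coaction form $\Rep(G,u)$, and $\cZ(G,u)$ is a minimal extension of this category.

Lemma \ref{point} holds in this setting with the same proof, using fibre functors to super vector spaces \cite{de1,de2}. The subgroups that occur are $H=K\ltimes Y$, where $u\in K\subset\Gamma$ and $Y\subset W$ is $K$-stable. The $k$-points of $G/H$ form the set $\Gamma/K$. By (F5), taking the fibre at the base point is an equivalence
\begin{equation}\label{sloc}
\cZ(G,u)^{loc}_{\cO(G/H)}\simeq\cZ(H,u)
\end{equation}
of minimal extensions of $\Rep(H,u)$.

\subsection{Transversal algebras and Clifford algebras}

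Fix $H=K\ltimes Y$. An {\em even datum} $(N,\gamma,\varepsilon)$ consists of a normal subgroup $N\lhd K$, a normalised cocycle $\gamma\in Z^2(N,k^*)$ and a function $\varepsilon:K\times N\to k^*$ such that
\begin{align}
\varepsilon_{gh}(n)&=\varepsilon_g(hnh^{-1})\,\varepsilon_h(n),\label{e1}\\
\gamma(n,m)\,\varepsilon_h(nm)&=\varepsilon_h(n)\,\varepsilon_h(m)\,\gamma(hnh^{-1},hmh^{-1}),\label{e2}\\
\gamma(n,m)&=(-1)^{|n||m|}\,\varepsilon_n(m)\,\gamma(nmn^{-1},n).\label{e3}
\end{align}
Here the parity is defined by $(-1)^{|n|}=\varepsilon_u(n)$. By (\ref{e1}) and (\ref{e2}), $\varepsilon_u$ is a $K$-invariant homomorphism $N\to\{\pm1\}$, so this makes sense. Apart from the sign in (\ref{e3}), these are the equations of \cite{da}. Two even data are {\em equivalent} if they differ by
$$\gamma(n,m)\mapsto\gamma(n,m)\frac{c(n)c(m)}{c(nm)},\qquad\varepsilon_h(n)\mapsto\varepsilon_h(n)\frac{c(n)}{c(hnh^{-1})}$$
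for some $c:N\to k^*$ with $c(1)=1$.

An {\em odd datum} $(X,\beta)$ for $N$ consists of a $K$-stable subspace $X\subset Y$ such that $N$ acts trivially on $Y/X$, and a $K$-invariant bilinear form $\beta:Y\times X\to k$ which is symmetric on $X\times X$.

Given both data, let $B$ be the superalgebra generated by the odd space $X$ and elements $e_n$ of parity $|n|$, $n\in N$, with $e_1=1$ and
\begin{equation}\label{mult}
xx'+x'x=\beta(x,x'),\qquad e_ne_m=\gamma(n,m)e_{nm},\qquad e_nx=(-1)^{|n|}n(x)e_n.
\end{equation}
It is a crossed product $\bigoplus_nCl(X)e_n$, where $Cl(X)$ is the Clifford algebra defined by the first relation. For $h\in K$ and $y\in Y$ put
\begin{equation}\label{act}
\begin{array}{lll}
h\cdot x=h(x),\quad& y\cdot x=\beta(y,x),\quad&\rho(x)=x\ot1+1\ot x,\\
h\cdot e_n=\varepsilon_h(n)e_{hnh^{-1}},\quad& y\cdot e_n=(y-n(y))e_n,\quad&\rho(e_n)=n\ot e_n.
\end{array}
\end{equation}

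\begin{prop}\label{exist}
The formulas (\ref{act}) make $B$ a transversal algebra in $\cZ(H,u)$. Its kernel is $\Rep(K/N\ltimes Y/X,uN)$.
\end{prop}
\begin{proof}
Using a $K$-stable complement of $X$, extend $\beta$ to a $K$-invariant symmetric form on $Y$. The relations (\ref{mult}), with $Y$ in place of $X$, define a crossed product $\tilde B\supset B$. By (\ref{e1}) and (\ref{e2}), $K$ acts on $\tilde B$ by automorphisms, and $u$ acts by parity.

Let $y\in Y$ act on $\tilde B$ by the supercommutator $[y,-]$. These odd derivations anticommute, because $yy'+y'y$ is a scalar, and they depend $K$-equivariantly on $y$. We have $[y,x]=\beta(y,x)$ and $[y,e_n]=(y-n(y))e_n$, so they preserve $B$. Thus $B$ is an algebra in $\Rep(H,u)$ with the stated action.

The elements $\rho(x),\rho(e_n)\in kH\ot B$ satisfy (\ref{mult}). So $\rho$ extends to an algebra homomorphism, which is a coaction. Its equivariance can be checked on generators. For $K$ it is clear. For $Y$ it follows from the identities ${\rm ad}(y)(x)=0$ and ${\rm ad}(y)(n)=(y-n(y))n$ in $kH$.

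Commutativity means $ab=(-1)^{|a_0||b|}(a_{-1}\cdot b)a_0$, and it is enough to check it when $a$ is a generator. For $a=x$ and $a=e_n$ it reads
\begin{equation}\label{comm}
x\cdot b=[x,b],\qquad n\cdot b=(-1)^{|n||b|}e_nbe_n^{-1}.
\end{equation}
The first identity holds by definition. The second compares two automorphisms of $B$, which agree on $X$ by (\ref{mult}) and on the $e_m$ by (\ref{e3}).

Ordered monomials in a basis of $X$ identify the comodule $Cl(X)$ with $\wedge X$, whose socle is $k$. So the simple subcomodules of $B$ are the lines $ke_n$. Every non-zero ideal contains one of them, hence contains an invertible element. Thus $B$ is simple. Its coinvariants are $k$, so it is transversal. Finally, a representation centralises $B$ iff $N$ acts on it trivially and $X$ acts by zero.
\end{proof}

\begin{prop}\label{uniq}
Every transversal algebra $A\in\cZ(H,u)$ is isomorphic to one of the algebras $B$. The odd datum is uniquely determined, and the even datum is determined up to equivalence.
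\end{prop}
\begin{proof}
Write $|H|=\dim kH$. Let $\Phi$ be the forgetful functor from $\cZ(H,u)$ to the category of $kH$-supercomodules, and let $R$ be its right adjoint. The image of $\Phi$ contains $kH$ and, as $u\ne1$, an odd trivial comodule. So $\Phi$ is surjective, and $d(R(1))=|H|^2/(2|H|)=|H|/2$. The restriction of $\Phi$ to $\Rep(H,u)$ has as its image the category of super vector spaces, so $R(1)\cap\Rep(H,u)$ also has dimension $|H|/2$. Thus $R(1)\in\Rep(H,u)$, and lemma \ref{forget} applies to $\Phi$.

Let $a\in A$ be a non-zero element of pure parity with $\rho(a)=n\ot a$, $n\in K$. By lemma \ref{forget}, $aA=A$, so $a$ is invertible. The coinvariants of $A$ are $A\cap\Rep(H,u)=k$, so $a$ is determined by $n$ up to a scalar. The elements $n$ that occur form a normal subgroup $N\lhd K$. Choose corresponding elements $e_n$, with $e_1=1$. Their products and the action of $K$ define $\gamma$ and $\varepsilon$ satisfying (\ref{e1}) and (\ref{e2}), and $e_n$ has parity $|n|$.

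Next consider odd elements $a\in A$ with $\rho(a)=x\ot1+1\ot a$ for some $x\in Y$. There are no non-zero odd coinvariants, so $a$ is determined by $x$. We identify the space of these elements with the resulting $K$-stable subspace $X\subset Y$. For $y\in Y$, equivariance of $\rho$ gives
$$\rho(y\cdot x)=1\ot y\cdot x,\qquad\rho(y\cdot e_n)=(y-n(y))n\ot e_n+n\ot y\cdot e_n.$$
By the first equation $y\cdot x$ is a scalar $\beta(y,x)$, and $\beta$ is $K$-invariant. By the second, the odd element $z=(y\cdot e_n)e_n^{-1}$ satisfies $\rho(z)=(y-n(y))\ot1+1\ot z$. So $y-n(y)\in X$, and all of (\ref{act}) holds in $A$. Commutativity of $A$ gives (\ref{comm}), which implies (\ref{mult}), the symmetry of $\beta$ on $X$, and (\ref{e3}).

We have obtained even and odd data and a homomorphism $B\to A$. It is injective because $B$ is simple. To see that it is surjective we bound $\dim A$. The coalgebra decomposition $kH=\bigoplus_{n\in K}(\wedge Y)n$ gives an algebra grading $A=\bigoplus_nA_n$. Each non-zero $A_n$ has socle $ke_n$, so $A=\bigoplus_{n\in N}A_1e_n$. The $\wedge Y$-comodule $A_1$ has socle $k$, so its dual is a cyclic module $\wedge(Y^*)/J$, with $J$ a super ideal. This identifies $A_1$ with the subcoalgebra $J^\perp\subset\wedge Y$, whose space of primitive elements is $J^\perp\cap Y=X$. Hence the local superalgebra $\wedge(Y^*)/J$ is generated by $\dim X$ odd elements. It follows that $\dim A\le|N|2^{\dim X}=\dim B$.

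The only choices made were the scalings of the $e_n$. Changing them replaces the even datum by an equivalent one, and every equivalent datum arises in this way.
\end{proof}

\subsection{Isomorphism classes and isotropic subspaces}

Equip $W\oplus W^*$ with the symplectic form $\langle(w,\xi),(w',\xi')\rangle=\xi(w')-\xi'(w)$.

\begin{theo}\label{super}
Let $G=\Gamma\ltimes W$ and $u\neq 1$. Isomorphism classes of simple commutative algebras in $\cZ(G,u)$ correspond bijectively to $\Gamma$-conjugacy classes of the following data:
\begin{itemize}
\item a subgroup $K\subset\Gamma$ containing $u$;
\item an equivalence class of even data $(N,\gamma,\varepsilon)$ for $K$;
\item a $K$-stable isotropic subspace $U\subset W\oplus W^*$ such that $N$ acts trivially on $U^\perp/U$.
\end{itemize}
The algebra has dimension $[\Gamma:K]\,|N|\,2^{\dim U}$. Its local modules form a minimal extension of $\Rep(K/N\ltimes Y/X,uN)$, where $X$ and $Y$ are the projections of $U$ and $U^\perp$ to $W$. It is Lagrangian iff $N=K$.
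\end{theo}
\begin{proof}
Consider pairs consisting of a simple commutative algebra $A$ and a $k$-point of $A\cap\Rep(G,u)$. By lemma \ref{sub}, proposition \ref{red}, equivalence (\ref{sloc}) and propositions \ref{exist} and \ref{uniq}, their isomorphism classes correspond to subgroups $K\ltimes Y$ with a class of even data and an odd datum $(X,\beta)$. The group $\Gamma$ acts transitively on the $k$-points. An element $g$ maps the fibre of $A$ at a point isomorphically onto the fibre at its translate, conjugating the data by $g$. So forgetting the point amounts to passing to conjugacy classes.

To $(Y,X,\beta)$ we attach
$$U=\{(x,\xi)\in X\oplus W^*:\ \xi|_Y=\beta(-,x)\}.$$
This subspace is isotropic because $\beta$ is symmetric on $X$. Conversely, given an isotropic $U$, let $X$ be its projection to $W$ and let $Y$ be the annihilator of $U\cap W^*$, which is the projection of $U^\perp$. Then $X\subset Y$, and $\beta(y,x)=\xi(y)$ for $(x,\xi)\in U$ is well defined and symmetric on $X$. The two constructions are mutually inverse and $\Gamma$-equivariant. There is an exact sequence of $K$-modules
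$$0\to(Y/X)^*\to U^\perp/U\to Y/X\to0.$$
It splits, so $N$ acts trivially on $Y/X$ iff it acts trivially on $U^\perp/U$.

The statements on local modules and dimension follow from theorem \ref{main}(ii), proposition \ref{exist} and the equality $\dim U=\dim W-\dim(Y/X)$. The algebra is Lagrangian iff $N=K$ and $X=Y$. The first condition implies the second, since $u$ acts on $Y/X$ by $-1$.
\end{proof}

\begin{exam}\label{ex}
Let $\Gamma=\{1,u\}$, so that $K=\Gamma$. For $N=1$ we get one algebra, of dimension $2^{\dim U}$, for every isotropic subspace $U\subset W\oplus W^*$. For $N=\Gamma$ the subspace $U$ must be Lagrangian, $\gamma$ can be taken trivial, and $\varepsilon_u(u)=\pm1$. This gives two Lagrangian algebras for every Lagrangian subspace. These algebras are pairwise non-isomorphic, and there are no others. For $W=0$ they are the three algebras in the double of the group of order two. Compare \cite{dr}, where Lagrangian subspaces parametrise certain commutative algebras in the symplectic fermion category.
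\end{exam}

\section{Concluding remarks}

In the semi-simple theory the class of a Lagrangian algebra in the Grothendieck group is a modular invariant, and examples in \cite{da} show that two algebras can share this class. Without semi-simplicity infinitely many can. Indeed, only finitely many classes of objects have a given dimension, while example \ref{ex} with $W\ne0$ contains infinitely many Lagrangian algebras.

For a general minimal extension, theorem \ref{main} distinguishes algebras only up to autoequivalences of $\cB_S^{loc}$. Theorems \ref{scheme} and \ref{super} remove this ambiguity in their cases. We have not obtained such an explicit list for the minimal extensions of $\Rep(G,u)$, $u\neq1$, other than the centre.

\end{document}
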